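\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ai}{\operatorname{Ai}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{asm}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Concentration via an energy estimate]
{Concentration of eigenfunctions of Schr\"odinger operators
via an energy estimate}
\author{Claude}
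\date{Autonomous unpublished manuscript}


\begin{abstract}
Mityagin, Siegl and Viola proved that the squares of the rescaled
eigenfunctions of a single-well Schr\"odinger operator have a limit density
on $[-1,1]$. It is a multiple of $(1-|x|^\beta)^{-1/2}$ if the potential
varies regularly with index $\beta$, and it is constant for potentials of
super-polynomial growth. We give a short proof of this theorem, including
its rough perturbations and its unbounded, discontinuous test functions.
The proof rests on two differential identities and Gronwall's inequality.
It uses no special functions and no approximate solutions, and it needs one
derivative of the potential instead of three.
\end{abstract}

\maketitle

\section{Introduction}

We study the high-energy eigenfunctions of the operator
\begin{equation}
A=-\frac{\dd^2}{\dd x^2}+V(x)+W(x)
\end{equation}
in $L^2(\R)$. Here $V$ is an even potential that eventually increases to
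$+\infty$, and $W$ is an even, locally integrable perturbation. The shape
of the well at large scales is described by an index $\beta\in(0,\infty]$
through
\begin{equation}\label{reg.var}
\lim_{t\to+\infty}\frac{V(xt)}{V(t)}=\omega_\beta(x):=
\begin{cases}
|x|^\beta, & \beta<\infty,\\
0, & \beta=\infty,
\end{cases}
\qquad |x|<1.
\end{equation}

Denote by $\la_1<\la_2<\dots$ the eigenvalues of $A$ and by $\psi_k$ the
corresponding real, normalized eigenfunctions. For large $\la$, let
$x_\la$ be the positive solution of $V(x_\la)=\la$. Moving this turning
point to $1$ produces the probability measures
\begin{equation}
\dd\mu_k:=x_{\la_k}\,\psi_k(x_{\la_k}x)^2\,\dd x .
\end{equation}
Mityagin, Siegl and Viola \cite[Thm.~2.3]{MSV} showed that they converge to
\begin{equation}\label{mu.star}
\dd\mu_*:=
\frac{\Gamma(\frac12+\frac1\beta)}{2\pi^{\frac12}\Gamma(1+\frac1\beta)}\,
\frac{\one_{(-1,1)}(x)}{(1-\omega_\beta(x))^{\frac12}}\,\dd x ,
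\end{equation}
which for $V(x)=x^2$ is the arcsine law of the Hermite functions. Their
proof builds on \cite[\S22.27]{Titchmarsh} and \cite{Giertz}. It first
approximates $\psi_k$ by Bessel functions of order $1/3$, uniformly across
the turning point, and then integrates the approximation.

The aim of this paper is to prove the theorem without approximating
$\psi_k$. After rescaling, an eigenfunction $y$ is a fast oscillator with
frequency $p/h$, where $h\to0$, and we follow only its energy
\[
E=h^2y'^2+p^2y^2 .
\]
Inside the well, the two terms of $E$ have asymptotically the same
averages. This makes $E/p$ asymptotically constant, so $y^2$ averages to a
multiple of $1/p$, as in \eqref{mu.star}. The main point is to exclude
additional mass at the turning point. The energy is lost at a rate
proportional to $V'y^2$, so \emph{the energy left at a point $b$ bounds
all the mass beyond $b$}. The resulting inequality \eqref{tail} handles
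the turning point and the forbidden region at once, for finite and
infinite $\beta$ alike.

The tools are classical. The monotonicity of $E$ is Sonin's method, see
\cite[\S7.31]{Szego}; Dall'Ara and Martini \cite{DM} applied it to obtain
pointwise bounds for eigenfunctions in single wells. The quotient $E/p$ is
the adiabatic invariant of an oscillator, see \cite[\S52]{Arnold}, and our
decay estimate is a one-dimensional energy argument in the spirit of
\cite{Agmon}.

Section~\ref{sec:results} states the hypotheses and the theorem. In
Section~\ref{sec:proofs} the theorem is deduced from three properties of
the eigenfunctions, which are proved in Section~\ref{sec:energy}.
Section~\ref{sec:comparison} discusses earlier work and is not needed for
the proof.

\subsection{Notation}
The relation $a\ls b$, or $b\gs a$, stands for $a\le Cb$, and $a\approx b$
stands for $a\ls b\ls a$. The constant $C$ may depend on $V$, $W$ and the
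test function $f$, but on nothing else unless we say so. We put
$1/\infty=0$. Relations involving derivatives or measurable functions are
understood almost everywhere.

\section{Assumptions and results}
\label{sec:results}

Our hypothesis on $V$ concerns only its logarithmic derivative.

\begin{asm}\label{asm:V}
The function $V:\R\to\R$ is even and continuous. There are $\xi_0>0$,
$\nu\ge-1$ and $\beta\in(0,\infty]$ such that $V$ is positive and $C^1$ on
$[\xi_0,\infty)$ and
\begin{equation}\label{g.def}
g(x):=\frac{xV'(x)}{V(x)}\approx x^{\nu+1},\quad x\ge\xi_0,
\qquad\qquad \lim_{x\to+\infty}g(x)=\beta .
\end{equation}
\end{asm}

In particular, $g\ge c$ for some $c>0$, so $V$ increases to $+\infty$ on
$[\xi_0,\infty)$. We will use the formula
\begin{equation}\label{V.rep}
\frac{V(xt)}{V(t)}=\exp\int_1^x g(ts)\,\frac{\dd s}{s},
\qquad t,\,xt\ge\xi_0 .
\end{equation}

In \cite{MSV}, the even continuous potential $V$ is required to satisfy
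\eqref{reg.var} and, for some $\nu\ge-1$,
\begin{equation}\label{MSV.V}
V(x)>0,\qquad V'(x)\approx V(x)x^\nu,\qquad |V''(x)|\ls V'(x)x^\nu,
\qquad x\ge\xi_0 .
\end{equation}
Further smoothness, a bound on $V'''$ and two integrability conditions are
imposed there as well; we do not need them.

\begin{proposition}\label{prop:V}
If an even $V\in C(\R)\cap C^2([\xi_0,\infty))$ satisfies \eqref{reg.var}
and \eqref{MSV.V}, then it satisfies Assumption~\ref{asm:V} with the same
$\beta$.
\end{proposition}

\begin{proof}
Only the limit of $g$ has to be checked. If $\nu>-1$, then $g\to\infty$,
and \eqref{V.rep} shows that $\beta=\infty$ in \eqref{reg.var}. If
$\nu=-1$, then $t^2|V''|\ls V(t)$ on $[t/2,t]$, so Taylor's formula gives
\[
g(t)=\frac1\eta\left(1-\frac{V((1-\eta)t)}{V(t)}\right)+\BigO(\eta)
\]
uniformly in $t\ge2\xi_0$ and $\eta\in(0,1/2)$. Let $t\to+\infty$ and then
$\eta\to0$.
\end{proof}

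\begin{asm}\label{asm:W}
The function $W:\R\to\R$ is even and locally integrable, and
\begin{equation}\label{J.def}
\cJ(\la):=\int_0^\infty
\frac{|W(s)|\,\dd s}{\max\{|\la-V(s)|^{\frac12},\,V'(x_\la)^{\frac13}\}}
=o(1),\qquad\la\to+\infty .
\end{equation}
\end{asm}

The denominator in \cite[Asm.~2]{MSV} is a weight $w_1^2$ which, at each
point, equals one of the two entries of our maximum. Hence that assumption
implies \eqref{J.def}. Its numerator is printed as $W$, but $|W|$ is what
is used, since the integral serves to bound the norm of an integral
operator. This reading is forced: without the modulus the theorem is
false, see Section~\ref{subsec:modulus}.

As in \cite{MSV}, the operator $A$ is defined by its quadratic form. The
form domain is $\{u\in H^1(\R):|V|^{1/2}u\in L^2(\R)\}$, see
Remark~\ref{rem:form}. By standard Sturm--Liouville theory, $\psi_k$ and
$\psi_k'$ are locally absolutely continuous and the eigenvalues are
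simple, so $\psi_k^2$ is even.

In view of the above, the following statement contains
\cite[Thm.~2.3]{MSV}.

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{asm:V} and \ref{asm:W} hold. Let $\cF_V$ be
the space of measurable functions $f$ on $\R$ such that
$|f|\ls\exp(M|V|^{1/2})$ for some $M\ge0$. Then
\begin{equation}\label{main}
\lim_{k\to\infty}\int_\R f\,\dd\mu_k=\int_\R f\,\dd\mu_*,
\qquad f\in\cF_V .
\end{equation}
In particular, $\mu_k\to\mu_*$ weakly.
\end{theorem}

\section{The proofs}
\label{sec:proofs}

We replace $V$ on $[-\xi_0,\xi_0]$ by the constant $V(\xi_0)$ and move the
difference into $W$. This preserves $A$, $\cF_V$ and, for large $\la$, the
point $x_\la$, and it changes $\cJ(\la)$ by $\BigO(\la^{-1/2})$. So from
now on $V$ is positive, non-decreasing and locally Lipschitz on
$[0,\infty)$. We work on this half-line, $\la$ is always large, and limits
refer to $\la\to+\infty$.

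Put $t:=x_\la$ and introduce the rescaled potentials and three parameters,
\[
v(x):=\frac{V(tx)}{\la},\quad
w(x):=\frac{t\,W(tx)}{\la^{\frac12}},\quad
h:=\frac1{t\la^{\frac12}},\quad
\gamma:=g(t),\quad
\eps:=(h\gamma)^{\frac13}.
\]
We cut off the classical momentum at the level $\eps$, setting
\[
p:=\max\{|1-v|^{\frac12},\eps\},\qquad p_*:=(1-\omega_\beta)^{\frac12}.
\]
Since $\la^{1/2}\eps=V'(t)^{1/3}$, Assumption~\ref{asm:W} becomes
\begin{equation}\label{w.small}
\int_0^\infty\frac{|w|}{p}\,\dd x=\cJ\to0 .
\end{equation}
Finally, define $x_-<1<x_+$ by $v(x_\pm)=1\pm\eps^2$. Thus $p^2=1-v$ on
$[0,x_-]$, $p=\eps$ on $[x_-,x_+]$, and $p^2=v-1$ on $[x_+,\infty)$.

\begin{lemma}\label{lem:v}
Under Assumption~\ref{asm:V}, the following hold.
\begin{enumerate}[i)]
\item $h\to0$, $\eps\to0$ and $\gamma\to\beta$.
\item $v(R)\ge2$ for some $R>1$ independent of $\la$, and $v'\gs\gamma$ on
$\{1/2\le v\le2\}$. Consequently $x_+-x_-\ls\eps^2/\gamma=h/\eps$.
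\item For each $b\in(0,1)$, we have $v'\to\omega_\beta'$ in $L^1((0,b))$
and $v\to\omega_\beta$ uniformly on $[0,b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Only $\eps^3\approx t^\nu V(t)^{-1/2}$ needs a comment. It clearly
tends to $0$ if $\nu=-1$. Otherwise $g\to\infty$, so $V$ grows faster than
any power.

ii) Let $R:=3^{1/c}$. By \eqref{V.rep}, $v(1/R)\le1/3$ and $v(R)\ge3$. So
$1/2\le v(x)\le2$ implies $x\approx1$, and then
$v'(x)=g(tx)v(x)/x\approx g(t)$ by \eqref{g.def}.

iii) By \eqref{V.rep}, $v\to\omega_\beta$ pointwise on $(0,1)$, and
clearly $v(0)\to0$. Following Scheff\'e's argument, write
\[
\int_0^b|v'-\omega_\beta'|\,\dd x
=\big[v-\omega_\beta\big]_0^b+2\int_0^b(\omega_\beta'-v')_+\,\dd x .
\]
The last integrand is at most $\omega_\beta'$, because $v'\ge0$. It
vanishes if $\beta=\infty$. If $\beta<\infty$, it tends to $0$ pointwise,
since $v'(x)=g(tx)v(x)/x\to\beta x^{\beta-1}$. Dominated convergence gives
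the first claim, and integration gives the second.
\end{proof}

\subsection{Summary of the estimates for eigenfunctions}

Let $\la=\la_k$ and let $y$ be a non-zero real multiple of
$\psi_k(t\,\cdot)$. Its equation and its energy are
\begin{equation}\label{ode}
h^2y''=(v-1+hw)\,y,\qquad E:=h^2y'^2+p^2y^2 .
\end{equation}
As $y(0)$ and $y'(0)$ do not both vanish, we may normalize $y$ by
$E(0)=2$. Note that $E\in L^1((0,\infty))$, because $\psi_k$ lies in the
form domain.

\begin{proposition}\label{prop:y}
Under Assumptions~\ref{asm:V} and \ref{asm:W}, the following hold.
\begin{enumerate}[i)]
\item Uniformly in $b\in[0,x_-]$,
\begin{equation}\label{energy}
\max_{[b,x_+]}E+\int_b^{x_-}v'y^2\,\dd x\ls E(b).
\end{equation}
\item For $x\ge x_+$,
\begin{equation}\label{decay}
y(x)^2\le y(x_+)^2\exp\left(-\frac1h\int_{x_+}^xp\,\dd s\right).
\end{equation}
\item For each $b\in(0,1)$ and $f\in L^1((0,b))$,
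\begin{equation}\label{bulk}
E(b)\to2p_*(b),\qquad
\int_0^bfy^2\,\dd x\to\int_0^b\frac{f}{p_*}\,\dd x .
\end{equation}
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $f\in\cF_V$. We claim that, uniformly in $b\in[0,x_-]$,
\begin{equation}\label{tail}
\int_b^\infty|f|\,y^2\,\dd x\ls E(b)\left(1-b+\frac1\gamma\right).
\end{equation}

On $[b,x_-]\subset[0,1]$ the function $f$ is bounded. There $y^2\le2E$ if
$v\le1/2$, and $y^2\ls v'y^2/\gamma$ otherwise, by Lemma~\ref{lem:v}.ii).
So \eqref{energy} gives the required bound for this part of the integral.

For $x\ge x_-$, put
\[
S(x):=\frac1h\int_{x_-}^xp\,\dd s\ge\frac\eps h\,(x-x_-).
\]
Lemma~\ref{lem:v}.ii) gives $S(x_+)\ls1$. Hence \eqref{energy} and
\eqref{decay} yield $y^2\ls\eps^{-2}E(b)e^{-S}$ on $[x_-,\infty)$.
Moreover, $|f|\ls e^{S/2}$ there. Indeed, $f$ is bounded on $[0,R+1]$,
while for $x\ge R+1$ we have $v(x-1)\ge2$ and $t(x-1)\ge x$, so
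\[
S(x)\ge\frac{p(x-1)}h\ge\frac1h\left(\frac{v(x-1)}2\right)^{\frac12}
\ge t\left(\frac{V(x)}2\right)^{\frac12}\ge2M\,V(x)^{\frac12}.
\]
Therefore
\[
\int_{x_-}^\infty|f|\,y^2\,\dd x
\ls\frac{E(b)}{\eps^2}\int_{x_-}^\infty e^{-S/2}\,\dd x
\le\frac{2h\,E(b)}{\eps^3}=\frac{2E(b)}\gamma ,
\]
and \eqref{tail} is proved.

Now fix $b\in(0,1)$. By Lemma~\ref{lem:v}, $b<x_-$ for large $k$, so
\eqref{bulk} and \eqref{tail} give
\[
\limsup_{k\to\infty}
\left|\int_0^\infty fy^2\,\dd x-\int_0^b\frac f{p_*}\,\dd x\right|
\ls p_*(b)\left(1-b+\frac1\beta\right).
\]
As $b\to1$, the first factor on the right tends to $0$ if $\beta<\infty$,
and the second does if $\beta=\infty$. Thus
$\int_0^\infty fy^2\,\dd x\to\int_0^1f/p_*\,\dd x$. Applying this to
$f(x)+f(-x)$ and to the constant $1$, we obtain
\[
\int_\R f\,\dd\mu_k
=\frac{\int_0^\infty(f(x)+f(-x))\,y(x)^2\,\dd x}{2\int_0^\infty y^2\,\dd x}
\to\frac{\int_{-1}^1f/p_*\,\dd x}{\int_{-1}^11/p_*\,\dd x}.
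\]
By Euler's beta integral, the last denominator equals
$2\pi^{1/2}\Gamma(1+\frac1\beta)/\Gamma(\frac12+\frac1\beta)$; this is
also correct for $\beta=\infty$. We have proved \eqref{main}. \qed

\section{Energy estimates for the eigenfunctions}
\label{sec:energy}

It remains to prove Proposition~\ref{prop:y}. We use the inequality
$2p\,|hyy'|\le E$ and two identities, which follow from \eqref{ode} by
differentiation:
\begin{align}
E'&=(p^2)'y^2+2r\,hyy',\qquad r:=w+\frac{p^2+v-1}h,\label{id1}\\
(h^2yy')'&=h^2y'^2+(v-1)y^2+hwy^2.\label{id2}
\end{align}

\begin{proof}[Proof of Proposition~\ref{prop:y}.i)]
On $(0,x_-)$ we have $(p^2)'=-v'$ and $r=w$. On $(x_-,x_+)$ we have
$p=\eps$ and $|r-w|\le2\eps^2/h$. So \eqref{id1} gives
\begin{equation}\label{gronwall}
E'+\one_{(0,x_-)}v'y^2\le\frac{|r|}p\,E\qquad\text{on }(0,x_+),
\end{equation}
while \eqref{w.small} and Lemma~\ref{lem:v}.ii) give
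\[
\int_0^{x_+}\frac{|r|}p\,\dd x\le\cJ+\frac{2\eps}h\,(x_+-x_-)\ls1 .
\]
Since $v'\ge0$, Gronwall's inequality shows that $E\ls E(b)$ on $[b,x_+]$.
Integrating \eqref{gronwall} over $(b,x_-)$ then bounds the integral in
\eqref{energy}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:y}.ii)]
Let $x\ge x_+$ and put $H(x):=\int_x^\infty E\,\dd s$. As $p$ increases on
$[x_+,\infty)$,
\begin{equation}\label{trace}
hp(x)y(x)^2=-2p(x)\int_x^\infty hyy'\,\dd s
\le\int_x^\infty2p\,|hyy'|\,\dd s\le H(x).
\end{equation}
As $H$ is non-increasing, \eqref{trace} and \eqref{w.small} imply
\begin{equation}\label{form}
\int_x^\infty h|w|y^2\,\dd s\le\cJ H(x).
\end{equation}
On $[x_+,\infty)$, the right-hand side of \eqref{id2} equals $E+hwy^2$. We
integrate it over $(x,\infty)$; there is no boundary term at infinity,
because $yy'$ is integrable. Once $\cJ\le1/2$, we get
\[
-h^2y(x)y'(x)\ge(1-\cJ)H(x)\ge\tfrac12hp(x)y(x)^2 .
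\]
That is, $(y^2)'\le-(p/h)y^2$, and \eqref{decay} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:y}.iii)]
Here constants may depend on $b$. By Lemma~\ref{lem:v}, on $[0,b]$ we have
$p^2=1-v$ and $p\to p_*\ge p_*(b)>0$ uniformly. By part i) and $E(0)=2$,
the functions $E$, $y$ and $hy'$ are uniformly bounded there. Also
$\int_0^b|w|\,\dd x\to0$ by \eqref{w.small}.

By \eqref{id2}, the difference of the two terms of $E$ is
\[
D:=h^2y'^2-p^2y^2=h\,(hyy')'-hwy^2 .
\]
The first expression shows that $D$ is uniformly bounded. The second shows
that its integral over any subinterval of $[0,b]$ is $\BigO(h)$. Since
step functions are dense in $L^1$, it follows that
\begin{equation}\label{equi}
\int_0^b\varphi_kD\,\dd x\to0
\quad\text{whenever $\{\varphi_k\}$ converges in $L^1((0,b))$.}
\end{equation}
Next, \eqref{id1} and $(1/p)'=v'/(2p^3)$ give
\[
\left(\frac Ep\right)'=\frac{v'}{2p^3}\,D+\frac{2w}p\,hyy' .
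\]
The coefficient $v'/(2p^3)$ converges in $L^1((0,b))$ by
Lemma~\ref{lem:v}.iii), and the last term tends to $0$ in $L^1((0,b))$.
Integrating over $(0,x)$ and using \eqref{equi}, we find that
$E(x)/p(x)-2/p(0)\to0$. Thus $E(x)\to2p_*(x)$ for every $x\in[0,b]$.
Finally,
\[
fy^2=\frac{fE}{2p^2}-\frac f{2p^2}\,D .
\]
The integral of the first term tends to $\int_0^bf/p_*\,\dd x$ by
dominated convergence, and that of the second tends to $0$ by
\eqref{equi}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:form}
The equation for $y$ was not used in \eqref{trace} and \eqref{form}. In
the original variables they show that, for every large $\la$ and every
$u\in H^1(\R)$ with $V^{1/2}u\in L^2(\R)$,
\[
\int_{|x|>tx_+}|W||u|^2\,\dd x\le\cJ(\la)\int_\R(|u'|^2+V|u|^2)\,\dd x .
\]
The remaining part of $W$ is integrable. So $W$ has relative form bound
zero with respect to $-\dd^2/\dd x^2+V$, which justifies the description
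of the form domain in Section~\ref{sec:results}.
\end{remark}

\section{Comparison with existing results}
\label{sec:comparison}

\subsection{Turning point asymptotics}

The proof in \cite{MSV} constructs two Bessel-type solutions of a
comparison equation and bounds the error potential in five regions; this
is where $V'''$ enters. It then solves an integral equation, computes the
asymptotics of the $L^2$-norm, and estimates the terms of
$\int f\,\dd\mu_k$ one by one. None of these steps is needed above. The
turning point is crossed by Gronwall's inequality, and the norm is
obtained as the case $f=1$. On the other hand, the method of \cite{MSV}
yields pointwise asymptotics of $\psi_k$, which ours does not. Similarly,
for a fixed well and $\hbar\to0$, Yafaev \cite[Prop.~4.5]{Yafaev} uses
Airy functions to find the limits of position observables with an error
$\BigO(\hbar^{1/3})$.

The energy argument also reaches faster growing potentials. If $W$ has
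compact support, the condition $g(x)\approx x^{\nu+1}$ can be dropped from
Assumption~\ref{asm:V}. For $\beta<\infty$ it holds anyway, with $\nu=-1$
and a larger $\xi_0$. For $\beta=\infty$, redefine
\[
\gamma:=\min\Big\{h^{-\frac12},\ \inf_{1/2\le v\le2}v'\Big\}
\]
and keep $\eps=(h\gamma)^{1/3}$. Then $\eps\le h^{1/6}$, and
$\gamma\to\infty$ because $v'(x)=g(tx)v(x)/x$. So Lemma~\ref{lem:v}
remains true, the integral in \eqref{w.small} is $\BigO(\la^{-1/2})$, and
the rest of the proof is unchanged. For instance, $V(x)=\exp(\exp|x|)$ has
the uniform limit density.

\subsection{Semi-classical measures and Sonin's function}

Another way to avoid special functions is to use the invariance of
semi-classical defect measures, as in \cite[Sec.~5.2]{MSV} for smooth
potentials of polynomial growth. Laurent and L\'eautaud
\cite[Thm.~1.6]{LL} identify in this way the weak limit for single wells
on a bounded interval that converge in $C^1$. For their lower bounds on
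eigenfunctions, they also cross turning points by a Gronwall estimate.
Hillairet and Marzuola \cite{HM} combine an energy-dependent rescaling
with defect measures to prove uniform non-concentration estimates. These
results do not cover $\beta=\infty$, the perturbations of
Assumption~\ref{asm:W} or the class $\cF_V$. In our proof, \eqref{id2} and
\eqref{id1} take the place of the support and the invariance properties of
a defect measure.

The closest work in method is \cite[Sec.~3]{DM}. For potentials with
$xV'(x)\approx V(x)$, the identity \eqref{id1} with $r=0$ is used there to
obtain a bound which reads $y^2\ls(1-v)^{-1}$ in our notation. This bound
is not integrable at the turning point, and \cite{DM} improves it under
further assumptions on $V'$. We retain instead the integral of $v'y^2$ in
\eqref{energy}, which makes an integrable pointwise bound unnecessary.

\subsection{The modulus in the condition on the perturbation}
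\label{subsec:modulus}

We finish by showing that \cite[Asm.~2]{MSV} has to be read with $|W|$.
For $V(x)=|x|$, the weight in \cite{MSV} is $w_1(s)^{-2}=K(s-\la)$, where
$K(z)=1$ for $|z|\le(3/2)^{2/3}$ and $K(z)=|z|^{-1/2}$ otherwise. Note
that $0<K\le1$ and that $K$ has total variation $2$. Following von Neumann
and Wigner \cite{NW}, we prescribe an eigenfunction and read off the
potential.

\begin{proposition}
Let $V(x)=|x|$. There is a bounded, smooth, even $W$ such that
$\int_0^\infty W(s)K(s-\la)\,\dd s$ converges absolutely and tends to $0$
as $\la\to+\infty$, but $\liminf_{k\to\infty}\mu_k([1/4,1/3])=0$.
\end{proposition}

\begin{proof}
Let $U\in C_0^\infty(\R)$ be real and even, let $\eta\in(0,1)$, and let
$\Lambda$ be a large eigenvalue for the potential $V+U$. Normalize its
eigenfunction $u$ so that $u(x)=\Ai(x-\Lambda)$ for $x\ge\Lambda/5$. Fix a
non-zero, non-negative $\chi_0\in C_0^\infty((1,2))$, and put
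$L:=\Lambda^{1/2}$ and $\chi(x):=\eta\chi_0((\Lambda-x)/L)$. Define
\[
\Psi(x):=u(x)\exp\int_0^{|x|}\chi u^2\,\dd s,\qquad
Z(x):=\big(2(\chi u^2)'-\chi'u^2+\chi^2u^4\big)(|x|).
\]
Differentiation shows that $\Psi$ is an eigenfunction for $V+U+Z$, with
the same eigenvalue $\Lambda$. By \cite[\S9.7]{DLMF}, as $z\to+\infty$,
\[
\Ai(-z)=\pi^{-\frac12}z^{-\frac14}
\big(\cos(\tfrac23z^{\frac32}-\tfrac\pi4)+o(1)\big),\qquad
\Ai'(-z)=\BigO(z^{\frac14}).
\]
So $u^2\ls L^{-1/2}$ and $|uu'|\ls1$ on $\supp\chi$, and
$\int\chi u^2\,\dd s\ge c_0\eta L^{1/2}$ with $c_0>0$; all constants
depend only on $\chi_0$. It follows that
\begin{equation}\label{Z.small}
\|Z\|_{L^\infty}+\int_0^\infty\frac{|Z(s)|}{s^{\frac12}}\,\dd s
+\sup_\la\left|\int_0^\infty Z(s)K(s-\la)\,\dd s\right|\ls\eta ,
\end{equation}
where in the last integral the term $(\chi u^2)'$ is integrated by parts.
Moreover,
\begin{equation}\label{Psi.small}
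\frac1{\|\Psi\|_{L^2}^2}\int_{\Lambda/5}^{\Lambda/2}\Psi^2\,\dd x
\ls\Lambda\exp(-2c_0\eta\Lambda^{\frac14}).
\end{equation}

We now iterate. At step $n$, take $U=Z_1+\dots+Z_{n-1}$ and
$\eta_n\le2^{-n}$, and then $\Lambda_n\ge n$ so large that the left-hand
side of \eqref{Psi.small} is at most $1/n$. This defines $Z_n$ and
$\Psi_n$. The eigenvalue $\Lambda_n$ is simple and isolated. So there is
$\rho_n>0$ such that adding a real potential of supremum norm at most
$\rho_n$ moves it, and its normalized eigenfunction in $L^2$, by at most
$1/n$. At all later steps $j>n$, we take $\eta_j$ so small that
$\|Z_j\|_{L^\infty}\le2^{-j}\rho_n$.

Let $W:=\sum_nZ_n$. For each $n$, the integral
$\int_0^\infty Z_n(s)K(s-\la)\,\dd s$ tends to $0$, so \eqref{Z.small}
gives the claims on the integral of $W$. For each large $n$, the operator
$A$ has an eigenvalue $\la_k$ within $1/n$ of $\Lambda_n$ for which
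$\mu_k([1/4,1/3])^{1/2}\le n^{-1/2}+n^{-1}$.
\end{proof}

\end{document}
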